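# Moving a Ladder in a Simple Polygon in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ladder is a line segment of fixed length that can translate and rotate inside a simple polygon with $n$ vertices. We ask whether it can travel between two given placements. Its free space may have $\Theta(n^2)$ components, and the best known running time has been $O(n^2)$ since 1990. We give a deterministic algorithm that runs in $O(n^{11/6+\varepsilon})$ time. The ladders that cross a fixed chord are described by a planar graph of quadratic size, most of which consists of small grids. The main step is to prove that, with few exceptions, the columns of such a grid are ordered by inclusion of their free passages, and so are its rows. Grids with this property can be recognised and solved without inspecting their interiors. Within the same bound, in expectation, we also find the longest ladder that can be carried between two given segments, and the longest ladder that can be turned around.

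## 1 Introduction

Consider a simple polygon $P$ with $n$ vertices and a length $L>0$. A *ladder* is a directed segment of length $L$ contained in $P$; it may touch the boundary. Two ladders are *connected* if a continuous rigid motion inside $P$ takes one to the other. Deciding this is one of the original piano movers' problems, and the simplest one that involves rotation.

The set of all ladders, the *free space*, can be large. Take a long, thin rectangle and cut $\Theta(n)$ shallow notches into each short side. For a suitable $L$, a ladder fits only with its ends in two opposite notches, and any two will do. The free space then has $\Theta(n^2)$ components. We show that connectivity can nevertheless be decided in truly subquadratic time.

**Related work.** Schwartz and Sharir [20] solved the problem among polygonal obstacles in $O(n^5)$ time, and Leven and Sharir [17] in $O(n^2\log n)$ time. The algorithm of Sifrony and Sharir [21] is faster when few pairs of obstacle features lie within distance $L$, but has the same worst case. Vegter [22] reached $O(n^2)$ by working with maximal free segments, as we also do. To our knowledge, no better worst-case bound was known for simple polygons.

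Among general obstacles, a motion may need $\Omega(n^2)$ moves [15], and the decision problem is 3SUM-hard [14]. Truly subquadratic algorithms for 3SUM are now known [3], but Fischer [13] observed that the reduction also works from detecting arithmetic progressions of any fixed length; see [12] for the status of those problems. These reductions use many holes.

In a simple polygon, the static problem of finding the longest contained segment has long been subquadratic. Chazelle and Sharir [11] split the polygon along a chord and overlay two planar maps of the lines that cross it. Their bound was improved to $O(n^{8/5+\varepsilon})$ [2] and to expected $O(n^{3/2+\varepsilon})$ [1]. We use the same overlay. To count in it, we use cutting trees and inclusion–exclusion, which Buchin et al. [6] apply to visibility across diagonals.

Counting alone does not decide connectivity. Reachability in a grid whose passages are given by a constant-size predicate includes the weak Fréchet distance, which needs essentially quadratic time under SETH, although its continuous one-dimensional case is easy [7]. The additional structure that we need resembles the scarcity of depth cycles among lines in space, shown for grid-like weavings by Chazelle et al. [8] and in general by Aronov and Sharir [4]. From the latter we borrow the idea of comparing objects through separating surfaces. Their results do not apply directly, since a ladder can get stuck in the middle of a rotation, so we have to compare curves with surface patches.

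**Results and organisation.** Table 1 summarises the bounds. Throughout, $\varepsilon$ is any fixed positive constant.

| Problem | Environment | Time | Reference |
|---|---|---|---|
| Connectivity | polygonal obstacles | $O(n^2)$ | [22] |
| Connectivity | simple polygon | $O(n^{11/6+\varepsilon})$ | Section 5 |
| Longest movable ladder | simple polygon | $O(n^{11/6+\varepsilon})$ expected | Section 6 |
| Longest reversible ladder | simple polygon | $O(n^{11/6+\varepsilon})$ expected | Section 6 |

*Table 1: The previous bound and the new bounds.*

Section 2 collects our tools. In Section 3, we describe the ladders that cross one chord by a graph, and cut most of that graph into small grids. In Section 4, we show that the grids are, with few exceptions, *nested*, and we solve a nested grid in time nearly proportional to its perimeter. Section 5 combines the chords of a hierarchical decomposition to give the main result.

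**Theorem 1.** *Given a simple polygon with $n$ vertices and up to $n$ ladders of the same length in it, we can partition the ladders into connected classes in $O(n^{11/6+\varepsilon})$ deterministic time.*

In Section 6, we optimise the length.

**Theorem 2.** *Given a simple polygon with $n$ vertices, we can compute in $O(n^{11/6+\varepsilon})$ expected time (a) the longest ladder that can be moved from one given directed segment onto another, and (b) the longest ladder that is connected to its own reversal.*

## 2 Preliminaries

**Model.** A semi-algebraic set has *constant complexity* if it is defined by boundedly many polynomials of bounded degree in boundedly many variables. Such sets are closed under first-order definitions of bounded size, and each has $O(1)$ components, all path-connected [5]. We use a real RAM on which operations on such sets take constant time. After a small rotation, no line through two vertices of $P$ has a direction that is a multiple of $45^\circ$. Collinear vertices are allowed.

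**Terminals.** A *terminal* is a directed segment in $P$ of length at least $L$. The ladders on it, with the same direction, are connected by sliding. We can therefore speak of connected terminals. We combine subproblems with the following fact.

**Lemma 3.** *Let $Y$ be a finite union of compact semi-algebraic sets $Y_i$. Let $T\subseteq Y$ be a finite set that meets every component of every $Y_i\cap Y_j$, $i\neq j$. On $T$, connectivity in $Y$ is the transitive closure of connectivity in the individual sets $Y_i$.*

*Proof.* The components of the sets $Y_i$ are finitely many closed connected sets. Two of them lie in one component of $Y$ exactly when a chain of intersecting components links them. Two components that intersect share a whole component of some $Y_i\cap Y_j$, and hence a point of $T$. ∎

**Cuttings.** A set *crosses* a cell if it meets the cell without containing it. We use the following consequence of vertical decomposition in four dimensions [9, 16] and deterministic sampling [18].

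**Lemma 4.** *Given $m$ sets of constant complexity in $\mathbb R^4$, $\delta>0$ and $r>1$, there is a partition of $\mathbb R^4$ into $O(r^{4+\delta})$ cells of constant complexity, each crossed by at most $m/r$ of the sets. For constant $r$, it can be computed in $O(m)$ time.*

Storing with each cell the number of sets that contain it, and recursing on those that cross it, gives the usual cutting tree.

**Corollary 5.** *After $O(m^{4+\varepsilon})$ preprocessing time, we can count the sets that contain a query point in $O(\log m)$ time.*

The next lemma is the standard primal–dual construction of a biclique cover, stopped early. It will be important that every biclique has a constant-complexity witness.

**Lemma 6.** *Let $C\subseteq\mathbb R^4\times\mathbb R^4$ have constant complexity, let $R$ and $B$ be multisets of at most $N$ points in $\mathbb R^4$, and let $1\le k\le N$. There are triples $(R_\nu,B_\nu,\Xi_\nu)$, with $\Xi_\nu\subseteq\mathbb R^4$ of constant complexity, $R_\nu\subseteq R\cap\Xi_\nu$, $B_\nu\subseteq B$ and $\Xi_\nu\times B_\nu\subseteq C$, such that*
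$$U+k\sum_\nu\bigl(|R_\nu|+|B_\nu|\bigr)=O(N^{8/5+\varepsilon}k^{2/5}).$$
*Here $U$ is the number of pairs of $C\cap(R\times B)$ that lie in no $R_\nu\times B_\nu$.*

*Proof.* Fix a large constant $r$. If $N\le\max(k,r^5)$, create no triples; then $U=O(k^2)$.

Otherwise, apply Lemma 4 to the sets $\{\xi:(\xi,\eta)\in C\}$ for $\eta\in B$. For each cell $\Delta$, create a triple from $R\cap\Delta$, the points $\eta$ whose sets contain $\Delta$, and the witness $\Delta$. The remaining pairs involve sets that cross $\Delta$. Splitting each $R\cap\Delta$ into groups leaves $O(r^{4+\delta})$ subproblems, each with at most $\lceil N/r^4\rceil$ points of $R$ and $N/r$ points of $B$.

In each subproblem, repeat this step with $R$ and $B$ exchanged. The witness for a cell $\Delta$ is now $\{\xi:\{\xi\}\times\Delta\subseteq C\}$, which also has constant complexity. We are left with $O(r^{8+2\delta})$ subproblems of size at most $2N/r^5$, on which we recurse. The quantity to be bounded thus satisfies
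$$c(N)\le O(r^{8+2\delta})\,c(2N/r^5)+O_r(kN).$$
For small $\delta$ and large $r$, this gives $c(N)=O(k^2(N/k)^{8/5+\varepsilon})$. ∎

**Lines across a chord.** Let $D$ be a vertical chord of $P$ that contains no vertex, and place it on the $y$-axis. It splits $P$ into $P_{\rm left}$ and $P_{\rm right}$. From here to the end of Section 4, we only assume that $P$ has no horizontal edge.

We identify the line $y=ax+b$ with the point $(a,b)$. The lines with $|a|\le1$ that meet $D$ form a rectangle $Q$. The lines through a point $v=(v_x,v_y)$ form a line $v^*$ of slope $-v_x$. A line $\ell=(a,b)$ meets a line $e\colon x=c_ey+d_e$, unless they are parallel, at abscissa
$$x_e(\ell)=\frac{c_eb+d_e}{1-c_ea}.\tag{1}$$
The *left part* of $\ell\in Q$ is the longest segment in $P$ that starts at $\ell\cap D$ and follows $\ell$ leftwards. The *right part* is symmetric.

**Lemma 7** (Chazelle and Guibas [10])**.** *For each edge of $P_{\rm left}$, consider the lines in the interior of $Q$ whose left parts end on that edge and contain no vertex. The non-empty sets of this form are the faces of a convex subdivision of $Q$ of size $O(n)$, computable in $O(n\log n)$ time.*

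We call this subdivision the *red map*. Its faces and edges are relatively open, and two faces share at most one edge. The *wall* of a face is the supporting line of its polygon edge.

A vertex $v$ sees a single piece of $D$ (see, e.g., [6]), so the lines whose left parts contain $v$ form one segment of $v^*$. These segments and $\partial Q$ make up the edges of the map. A line whose left part contains two vertices is a vertex of the map, since it can be rotated about either of the two nearest to $D$. This gives the first two of the following properties.

- **(P1)** Each non-vertical edge lies on $v^*$ for a vertex $v$ of $P_{\rm left}$, its *pivot*, which lies on the left part of each of its lines. We have $v_x<0$ unless the edge is on $\partial Q$. If $e$ is the wall of an incident face, then $x_e\le v_x$ on the edge.
- **(P2)** Each edge also has a *wall*, a line on which all its left parts end. If they end at the pivot, we choose the vertical line through the pivot. Otherwise the wall does not contain the pivot.
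- **(P3)** Number the faces in the order of their polygon edges along $\partial P_{\rm left}$. If $w_x>0$, then $w^*$ visits the faces in monotone order.

Property (P3) holds because the left parts of different lines through $w$ are disjoint, so their endpoints cannot interleave on $\partial P_{\rm left}$.

The right parts define the *blue map* in the same way. Away from $\partial Q$, red edges have positive slope and blue edges have negative slope. By reflection, every statement below also holds with the colours exchanged.

## 3 Ladders Across a Chord

Let $\Lambda(\ell)$ be the total length of the two parts of $\ell$, and let
$$X=\{\ell\in Q:\Lambda(\ell)\ge L\}.$$
Consider the ladders that point to the right, have slope in $[-1,1]$ and meet $D$. They form a compact set. Sending each to its supporting line maps this set continuously onto $X$, with connected fibres. Hence $X$ is compact, and its components correspond to those of this set of ladders. This section and the next prove the following.

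**Proposition 8.** *Given $t$ points of $X$, we can partition them by the components of $X$ in time $O\bigl((n^{11/6+\varepsilon}+tn^{1/3})\log(n+t)\bigr)$.*

### 3.1 Reduction to a Graph

**Observation 9.** *If a line rotates about $v$ while $x_e\le v_x\le x_f$, then the distance between its intersections with $e$ and $f$ is a convex function of its angle $\theta$.*

Indeed, the distance from $v$ to either intersection is identically zero, or has the form $d/\cos(\theta-\varphi)$ with positive numerator and denominator.

Let $\Sigma$ be the union of the vertices and edges of both maps.

**Lemma 10.** *Every component of $X$ contains exactly one component of $X\cap\Sigma$, and it contains a vertex of the overlay of the maps. Every point of $X$ can be moved vertically within $X$ to $\Sigma$.*

*Proof.* A face of the overlay is convex, so it has the form
$$\Phi=\{(a,b):a_0<a<a_1,\ b^-(a)<b<b^+(a)\}.$$
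Let $e$ and $f$ be its red and blue walls. On $\Phi$, the function $\Lambda$ equals $g=\sqrt{1+a^2}\,(x_f-x_e)$. No line of $\Phi$ is parallel to a wall, so $g$ is smooth on the whole strip $a_0<a<a_1$. By (1), $\partial g/\partial b$ has the sign of $(c_f-c_e)/((1-c_ea)(1-c_fa))$, which is constant on the strip. Assume it is non-negative; the other case is symmetric. Moving up from a point of $X\cap\Phi$ to $\partial\Phi$ then keeps us in $X$. This proves the last claim.

The function $g^-(a)=g(a,b^-(a))$ is convex in $\theta=\arctan a$. On each lower edge of $\Phi$, this follows from (P1) and Observation 9. At a corner, $b^-$ is locally the maximum of two linear functions. So $g^-$ is locally the maximum of two smooth functions, and its derivative does not drop.

Let $K$ be a component of $X\cap\Phi$. Let $\tau\subseteq\overline K$ be the closure of the part of the upper boundary that lies vertically above $K$; it is connected. We claim that every $p=(a,b)\in\overline K\cap\partial\Phi$ is joined to $\tau$ within $\overline K\cap\partial\Phi$. Since $K$ is closed under moving up, $\overline K$ contains the vertical segment from $p$ to $\tau$. If $p$ is on the upper boundary or $a\in\{a_0,a_1\}$, this segment lies in $\partial\Phi$. Otherwise $p$ is on the lower boundary and $g^-(a)\ge L$. By convexity, $g^-\ge L$ on $(a_0,a]$ or on $[a,a_1)$. The entire part of $\Phi$ over that interval lies in $K$, and we follow its boundary from $p$ to $\tau$.

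Thus each $\overline K$ meets exactly one component of $X\cap\Sigma$. There are finitely many sets $\overline K$, and different ones meet only in $\Sigma$. This proves the first claim.

Finally, on an edge of the overlay, $\Lambda$ is convex in $\theta$, or affine in $b$ if the edge is vertical. As $X$ is closed, each point of $X$ on that edge is joined within $X$ to one of its ends. ∎

We move the $t$ given points to $\Sigma$, by point location in both maps. These points and the vertices of the two maps are *special*. Let $G$ be the graph whose *nodes* are the special points and the red–blue crossings, and whose *arcs* are the open pieces into which the nodes cut $\Sigma$. An arc is *free* if it lies in $X$, and *blocked* otherwise. Given its two walls, we can test this in constant time. By Lemma 10, two nodes in $X$ lie in the same component exactly when a path of free arcs joins them.

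### 3.2 Bands, Blocks and Cores

Set $k=\lceil n^{1/6}\rceil$. In each map, group the faces into *bands* of at most $k$ consecutive faces in the order of (P3), using $O(n/k)$ bands. An edge is *inner* if it separates two faces of one band, and *outer* otherwise. By planarity, a band has at most $3k$ inner edges.

The outer edges of both maps cut $Q$ into *blocks*. Each block lies in one red band and one blue band. A block is *regular* if its closure contains no special point.

**Lemma 11.** *A regular block is a convex quadrilateral with two opposite red sides and two opposite blue sides. Every inner red edge that meets it crosses, inside it, every inner blue edge that meets it.*

*Proof.* A block that touches $\partial Q$ has a map vertex in its closure, so a regular block does not touch $\partial Q$. Near any boundary point, it is therefore a half-disc or a single sector at a red–blue crossing. So it is a convex polygon whose sides alternate in colour. Their slopes alternate in sign, which forces exactly four sides. An inner red edge that meets the block neither ends in its closure nor meets a red side, so it joins the two blue sides. Likewise, inner blue edges join the two red sides. ∎

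The crossings of inner edges in a regular block, and the arcs between them, form a grid graph. We call it the *core* of the block. Its *columns* are red edges $\rho_1,\dots,\rho_p$ and its *rows* are blue edges $\beta_1,\dots,\beta_q$, where $p,q\le3k$. We order the rows as a column meets them when $a$ increases. A core is attached to the rest of $G$ only at its *border*, that is, its first and last rows and columns. Arcs outside the cores are *explicit*.

Two consecutive rows $\beta,\beta'$ of a core are edges of a common blue face. We call $\gamma=(\beta,\beta')$ a *gap* of that face, and write $(\rho,\gamma)$ for the arc of column $\rho$ across it. One gap may occur in many cores.

**Lemma 12.**

1. *The cores have $O(n^2/k)$ rows and columns in total, and there are $O(n^2/k+(n+t)k^2)$ explicit arcs. All of these can be listed within the latter bound times $O(\log(n+t))$.*
2. *A blue band has $O(k)$ distinct gaps, and its cores have $O(k^2)$ distinct lists of rows.*

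*Proof.* (1) By (P3), each edge crosses $O(n/k)$ outer edges of the other colour. So $O(n^2/k)$ crossings involve an outer edge. Every row or column leaves its block at such a crossing. The special points have total degree $O(n+t)$, so $O(n+t)$ blocks are irregular, and each contains $O(k^2)$ crossings. Every explicit arc ends at a special point or at one of the crossings just counted.

We find the crossings on outer edges by two output-sensitive sweeps, each on the outer edges of one colour and all edges of the other. We then build the blocks and distribute the pieces of inner edges among them. In regular blocks we only sort the pieces. Another sweep finds the crossings in the irregular blocks, and point location gives the walls.

(2) Consider a blue face with $d$ inner edges. For each of its gaps, choose one red arc across that gap. These arcs are disjoint, so the gaps are the edges of a simple outerplanar graph on $d$ vertices. There are at most $2d$ of them, and thus $O(k)$ per band.

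Now take the supporting line of any column of a core. It enters and leaves the block through outer blue edges. By (P3), it visits no face of the blue band elsewhere. So the rows are exactly the inner edges of the band whose endpoints it strictly separates. The $O(k)$ endpoints admit only $O(k^2)$ sign patterns with respect to a line. ∎

### 3.3 Counting Free Arcs

For a line $e$, put
$$u_e(\ell)=x_e(\ell)+\frac{L}{\sqrt{1+a^2}}.$$
This is the abscissa reached by a segment of length $L$ on $\ell$ whose left end is on $e$. Let a column $\rho$ have pivot $v$ and wall $e$. Let a gap $\gamma=(\beta,\beta')$ have pivots $w,w'$, and let $f$ be the wall of its face. Writing $u_\rho=u_e$ and $x_\gamma=x_f$, we have
$$(\rho,\gamma)\text{ is free}\iff u_\rho\le x_\gamma\text{ on the whole arc}.\tag{2}$$

This test involves six parameters of the gap. We split it into tests that involve four. Represent $\rho$ by $\xi_\rho=(v,e)\in\mathbb R^4$, and $\gamma$ by the two points $\eta_\gamma=(w,f)$ and $\eta'_\gamma=(w',f)$ in $\mathbb R^4$.

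For arbitrary $\xi=(v,e)$ and $\eta=(w,f)$, call a non-vertical line $\ell$ through $v$ *short* if
$$x_e(\ell)\le v_x\le x_f(\ell)<u_e(\ell),$$
with all terms defined. We define three relations of constant complexity:

- $C^+(\xi,\eta)$: no short line passes strictly above $w$;
- $C^-(\xi,\eta)$: no short line passes strictly below $w$;
- $C^0(\xi,\eta)$: there is no short line.

**Lemma 13.** *A core arc $(\rho,\gamma)$ is free if and only if $C^+(\xi_\rho,\eta_\gamma)$ or $C^-(\xi_\rho,\eta'_\gamma)$ holds. Both hold if and only if $C^0(\xi_\rho,\eta_\gamma)$ does.*

*Proof.* The arc consists of the lines through $v$ with slope in $(s,s')$, where $s<s'$ are the slopes of $vw$ and $vw'$. These lines cross $f$ at positive abscissae, so $v\notin f$. By (P2), either $v\notin e$ or $e$ is vertical. Hence each of the conditions $x_e\le v_x$ and $v_x\le x_f$ holds on an interval of slopes, and both hold on the arc. By Observation 9, the slopes of the short lines form an interval $S$.

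The arc is free exactly when $S$ misses $(s,s')$, that is, when $S\subseteq(-\infty,s]$ or $S\subseteq[s',\infty)$. As $w$ and $w'$ lie to the right of $v$, these are the two stated conditions. They hold together exactly when $S$ is empty. ∎

We halve a list of rows or columns at its middle element, which goes into both halves. The sublists obtained by repeated halving are *canonical*. A subgrid of a core is canonical if both its lists are.

**Lemma 14.** *After $O(nk^{5+\varepsilon})$ preprocessing time, we can count in $O(\log k)$ time the free arcs of a canonical subgrid that lie on a given column, or that cross a given gap.*

*Proof.* For each canonical list of rows, apply Corollary 5 to the sets $\{\xi:C^+(\xi,\eta_\gamma)\text{ or }C^-(\xi,\eta'_\gamma)\}$, one per gap $\gamma$. A query with $\xi_\rho$ gives the count for column $\rho$.

For each canonical list of columns and each of the three relations $C$, apply Corollary 5 to the sets $\{\eta:C(\xi_\rho,\eta)\}$, one per column $\rho$. By Lemma 13, the count for a gap is the $C^+$ count plus the $C^-$ count minus the $C^0$ count.

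Cores with equal lists share these structures. One list and its canonical sublists take $O(k^{4+\varepsilon})$ time, and by Lemma 12 there are $O(nk)$ distinct lists. ∎

## 4 Nested Grids

A subgrid has *nested columns* if, for any two columns, the sets of gaps that they cross by free arcs are comparable by inclusion. It is *nested* if this also holds with the colours exchanged, that is, for its rows.

If all functions $u_\rho$ and $x_\gamma$ were constant on a block, then (2) would make its columns nested. In fact they can vary arbitrarily quickly, but we will show that this seldom matters.

### 4.1 Solving a Nested Grid

**Lemma 15.** *Given the structures of Lemma 14 for both colours, we can test whether a canonical $p\times q$ subgrid is nested in $O((p+q)\log k)$ time. If it is, we can partition its border nodes by connectivity along its free arcs in the same time.*

*Proof.* The test is the equality case of the Gale–Ryser inequalities [19]. Rank the columns so that their numbers of free arcs are $c_1\ge\dots\ge c_p$, and call a column of smaller rank *better*. Let $d_\gamma$ be the number of free arcs across gap $\gamma$. The best $m$ columns have at most $\min(d_\gamma,m)$ free arcs across $\gamma$, so
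$$c_1+\dots+c_m\le\sum_\gamma\min(d_\gamma,m).$$
Equality holds for all $m$ exactly when every gap $\gamma$ is crossed freely by the best $d_\gamma$ columns. This in turn holds exactly when the columns are nested. We check all the equalities by sorting and prefix sums, and do the same for the rows.

Suppose that the subgrid is nested. The column of rank $m$ is then free across $\gamma$ if and only if $m\le d_\gamma$. With range-minimum trees on the counts and the ranks, we can therefore find in $O(\log k)$ time the best row reachable from a given node along its column. Likewise, we can find the best column reachable along its row. Call a node *stable* if these are its own row and its own column.

A component contains at most one stable node. To see this, let $(i,j)$ be stable, with column $i$ and row $j$. Let $I$ be the interval of columns reachable from it along row $j$, and $J$ the interval of rows reachable along column $i$. The arcs that leave $I$ are blocked in row $j$. Since $j$ is the best row of $J$, they are blocked in every row of $J$. Symmetrically, the arcs that leave $J$ are blocked in every column of $I$. So the component lies in $I\times J$, and $i$ and $j$ are its best column and its best row.

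It remains to find a stable node for each border node. Consider the nodes $(i,1)$ of the first row. Let $j$ be the best row reachable from $(i,1)$ along column $i$, and let $i'$ be the best column reachable from $(i,j)$ along row $j$. If $i'=i$, then $(i,j)$ is stable. Otherwise $i'$ is better than $i$, so column $i'$ is also free between rows $j$ and $1$. Then $(i,1)$ is connected to $(i',1)$. Processing the columns from best to worst thus takes $O(\log k)$ time per node. The other three sides are symmetric. ∎

### 4.2 Few Grids Are Not Nested

The following lemma is the heart of the analysis. The algorithm never computes the marks.

**Lemma 16.** *We can mark $O(n^{8/5+\varepsilon}k^{2/5})$ core arcs so that every subgrid without a marked arc is nested.*

*Proof.* We mark red arcs to ensure nested columns; the rows are symmetric. Apply Lemma 6 to the $O(n)$ inner red edges and the $O(n)$ gaps twice: to $C^+$ with the points $\xi_\rho,\eta_\gamma$, and to $C^-$ with the points $\xi_\rho,\eta'_\gamma$.

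*Separating functions.* For each resulting triple $(R_\nu,B_\nu,\Xi_\nu)$, define $h_\nu\colon Q\to\mathbb R\cup\{\pm\infty\}$ by
$$h_\nu(\ell)=\sup\{u_e(\ell):(v,e)\in\Xi_\nu,\ v\in\ell,\ x_e(\ell)\le v_x<0\}.$$
This function has constant complexity, however large $R_\nu$ and $B_\nu$ are. Since $R_\nu\subseteq\Xi_\nu$,
$$u_\rho\le h_\nu\quad\text{on }\rho,\text{ for every }\rho\in R_\nu.\tag{3}$$
We also have
$$h_\nu\le x_\gamma\quad\text{on the entire face of }\gamma,\text{ for every }\gamma\in B_\nu.\tag{4}$$

To prove (4), let $w,w'$ be the pivots of $\gamma$. As $a$ increases, red edges cross blue edges from below. So the convex face of $\gamma$ lies above $w^*$ and below $w'^*$. Each line $\ell$ of this face therefore passes strictly above $w$ and strictly below $w'$, and it has $x_\gamma(\ell)>0$. If some $(v,e)$ in the supremum had $u_e(\ell)>x_\gamma(\ell)$, then $\ell$ would be short. This would violate both $C^+((v,e),\eta_\gamma)$ and $C^-((v,e),\eta'_\gamma)$, but one of these holds on all of $\Xi_\nu$.

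*Marks.* We place three kinds of marks.

**(a)** Mark each free core arc $(\rho,\gamma)$ that belongs to no $R_\nu\times B_\nu$.

**(b)** For each $\nu$ and each inner red edge $\rho'$ that shares a band with a member of $R_\nu$, consider
$$W=\{\ell\in\rho':u_{\rho'}(\ell)>h_\nu(\ell)\}.$$
This set consists of $O(1)$ intervals. Mark the core arcs of $\rho'$ whose closures contain an endpoint of one of them.

**(c)** For each $\nu$ and each gap $\gamma'$ that shares a band with a member of $B_\nu$, let $H$ be the interior of the convex hull of the two edges of $\gamma'$, and consider
$$Z=\{\ell\in H:x_{\gamma'}(\ell)<h_\nu(\ell)\}.$$
This set has $O(1)$ components. The arcs across $\gamma'$, taken over all cores, are disjoint chords of $H$ that join the same two sides. They are linearly ordered, and each separates the earlier ones from the later ones. So the arcs that meet one component of $Z$ form a contiguous run. Mark the first and last arc of each run.

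By Lemma 13, every mark of type (a) is an uncovered pair in one of the two applications of Lemma 6. A band has $O(k)$ inner edges and $O(k)$ gaps, so a triple causes $O(k(|R_\nu|+|B_\nu|))$ marks of types (b) and (c). Lemma 6 now gives the stated number of marks.

*Unmarked subgrids.* Suppose that a subgrid has no marked arc, but its columns are not nested. Then it has columns $\rho,\rho'$ and gaps $\gamma,\gamma'$ such that
$$(\rho,\gamma),\ (\rho',\gamma')\text{ are free},\qquad(\rho',\gamma),\ (\rho,\gamma')\text{ are blocked}.$$
By (a), some $\nu$ has $\rho\in R_\nu$ and $\gamma\in B_\nu$. The subgrid lies in one red band and one blue band, so rules (b) and (c) were applied to $\nu$ with $\rho'$ and with $\gamma'$.

The arc $(\rho',\gamma)$ is blocked, so by (2) and (4) it has a point where $u_{\rho'}>x_\gamma\ge h_\nu$. By (b), the inequality $u_{\rho'}>h_\nu$ then holds along all of $\rho'$ within the subgrid.

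The arc $(\rho,\gamma')$ is blocked, so by (2) and (3) it has a point where $x_{\gamma'}<u_\rho\le h_\nu$. Thus it meets $Z$. The arcs of the subgrid across $\gamma'$ are consecutive and unmarked, so by (c) they all meet $Z$.

In particular, $(\rho',\gamma')$ has a point where $x_{\gamma'}<h_\nu<u_{\rho'}$. By (2) it is blocked, a contradiction. ∎

### 4.3 The Algorithm for One Chord

*Proof of Proposition 8.* We build a sparse graph that connects the special points exactly as the free arcs of $G$ do. It contains all free explicit arcs. Each core is processed by the following recursion.

1. If the current subgrid has at most two rows or at most two columns, test all its arcs and add the free ones.
2. Otherwise, apply Lemma 15. If the subgrid is nested, add a path through each class of its border nodes.
3. If it is not nested, halve both its lists and recurse on the four resulting subgrids.

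A subgrid meets the rest of $G$ only along its border, so these replacements preserve connectivity. A graph search then gives the required partition.

By Lemmas 12 and 15, the calls at depth $0$ take $O((n^2/k)\log k)$ time. A call at depth $d\ge1$ takes $O((k/2^d+1)\log k)$ time, and by Lemma 16 its parent contains a marked arc. Each arc lies in at most two subgrids of any one depth. With $M$ marks, there are therefore $O(M)$ calls at each of the $O(\log k)$ positive depths, and together they take $O(Mk\log k)$ time.

Adding the costs of Lemmas 12 and 14, the total is, up to a factor $O(\log(n+t))$,
$$\frac{n^2}{k}+(n+t)k^2+nk^{5+\varepsilon}+n^{8/5+\varepsilon}k^{7/5}.$$
For $k=\lceil n^{1/6}\rceil$, this is $O(n^{11/6+\varepsilon}+tn^{1/3})$. ∎

## 5 Ladders in the Whole Polygon

**Directions.** The directions $45^\circ,135^\circ,225^\circ,315^\circ$ split the circle into four closed ranges. For each of these four directions and each vertex, we add the maximal segment in $P$ through that vertex as a terminal, provided that its length is at least $L$.

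These $O(n)$ terminals meet every component of the ladders that have one of the four directions. Indeed, if the maximal segment through such a ladder contains no vertex, its length changes affinely under sideways translation. We translate it in a direction in which the length does not decrease, until it meets a vertex.

By Lemma 3, we can now solve the four ranges separately. After a rotation by a multiple of $90^\circ$, we consider only ladders that point to the right and have slope in $[-1,1]$.

**Hierarchical decomposition.** We split $P$ recursively by vertical chords, choosing each abscissa different from those of the current vertices. In every subpolygon, the vertices then have distinct abscissae, except for the two ends of a former chord.

Take the vertical segments of the trapezoidal decomposition of a subpolygon as nodes, and its trapezoids as edges. This is a tree of maximum degree three. So if the subpolygon has $n'$ vertices, a chord inside a suitable trapezoid leaves at most $2n'/3+O(1)$ vertices on each side, and $n'+4$ in total. We stop at a large constant size. The recursion has depth $O(\log n)$ and total size $O(n)$ on each level.

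**One step.** Consider a subpolygon with chord $D$. Its ladders form three compact sets: those in $P_{\rm left}$, those in $P_{\rm right}$, and those that meet $D$. The first two sets are disjoint. A ladder in $P_{\rm left}$ meets $D$ exactly when its right end lies on $D$. These ladders correspond to the lines of $Q$ whose left parts have length at least $L$.

The proof of Lemma 10 applies to this set of lines if we replace the blue map by a single face whose wall is the $y$-axis. Each of its components therefore contains a vertex of the red map. We find the left parts of these $O(n)$ vertices by ray shooting [10], and make those of length at least $L$ new terminals. We do the same on the right.

Each new terminal is passed both to Proposition 8, as its supporting line, and to the recursive call on its side. An inherited terminal is passed to Proposition 8 if it meets $D$, and otherwise to the side that contains it. By Lemma 3, merging the three resulting partitions gives the partition for the subpolygon. At a leaf, the free space has constant complexity, and each terminal is classified in constant time.

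**Theorem 1 (restated).** *Given a simple polygon with $n$ vertices and up to $n$ ladders of the same length in it, we can partition the ladders into connected classes in $O(n^{11/6+\varepsilon})$ deterministic time.*

*Proof.* Use the ladders as terminals in the procedure above, whose correctness we have just shown. It creates $O(n\log n)$ terminals. Each follows one path in the recursion and takes part in at most two applications of Proposition 8. The terms of that proposition that depend on $t$ thus sum to $O(n^{4/3}\log^2n)$. The other terms sum to $O(n^{11/6+\varepsilon}\log n)$ per level. Finding the chords, creating and routing the terminals, and merging the partitions take near-linear time. Adjusting $\varepsilon$ absorbs the logarithms. ∎

## 6 Extensions and Future Work

### 6.1 The Longest Ladder

**Theorem 2 (restated).** *Given a simple polygon with $n$ vertices, we can compute in $O(n^{11/6+\varepsilon})$ expected time (a) the longest ladder that can be moved from one given directed segment onto another, and (b) the longest ladder that is connected to its own reversal.*

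*Proof.* A motion that reverses a ladder passes through direction $45^\circ$ or $225^\circ$, and every ladder connected to that motion is also connected to its own reversal. So a length is feasible for (b) exactly when one of the $45^\circ$ terminals through the vertices is connected to its reversal. One run of the decision algorithm therefore tests a length for either problem.

Shrinking ladders about their midpoints preserves motions, and a decreasing intersection of compact connected sets is connected. Hence the feasible lengths form an interval $(0,L^*]$.

Treat every potential terminal as special, whatever its length, and ignore it in the merging when it is shorter than $L$. All graphs, blocks and cores are then independent of $L$. Give each arc the infimum of $\Lambda$ on it as its *weight*, so that it is free exactly when its weight is at least $L$. By semi-algebraic triviality [5], each leaf of the decomposition has $O(1)$ critical lengths between which its components persist.

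Call the arc weights, the terminal lengths and these critical lengths *candidates*. There are polynomially many. Feasibility is constant between consecutive candidates, so $L^*$ is a candidate.

We maintain $L_1\le L^*<L_2$, starting from $0$ and $\infty$, and repeatedly test a uniformly random candidate in $(L_1,L_2)$. After $O(\log n)$ rounds in expectation no candidate remains, and then $L^*=L_1$.

It remains to sample. We list all candidates other than the weights of core arcs explicitly. For each row and column of each core, Lemma 14 counts the arcs of weight at least $L_2$. It also counts those of weight greater than $L_1$, if we replace the condition of Lemma 13 by the constant-complexity condition that it holds for some $L>L_1$. The differences let us choose an explicit candidate, or a row or column, with the correct probability. In the latter case we scan its $O(k)$ arcs. A round thus takes $O(n^{11/6+\varepsilon})$ time. ∎

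### 6.2 Open Questions

We have no reason to think that $11/6$ is the right exponent. The algorithm never uses the marks, so a better bound in Lemma 16, together with cheaper counting, would speed it up. The near-$n^{3/2}$ bound for depth cycles [4] suggests that there is room.

Our algorithm decides whether a motion exists but does not output one. It would be useful to report a motion in additional time close to the smallest possible number of moves. Finally, simplicity gives the maps their linear size and property (P3). How many holes can the polygon have before a comparable bound becomes out of reach?

## References

1. P. K. Agarwal and M. Sharir. Efficient randomized algorithms for some geometric optimization problems. *Discrete Comput. Geom.*, 16:317–337, 1996.
2. P. K. Agarwal, M. Sharir, and S. Toledo. Applications of parametric searching in geometric optimization. *J. Algorithms*, 17:292–318, 1994.
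3. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
4. B. Aronov and M. Sharir. Almost tight bounds for eliminating depth cycles in three dimensions. *Discrete Comput. Geom.*, 59:725–741, 2018.
5. S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2nd edition, 2006.
6. K. Buchin, B. Custers, I. van der Hoog, M. Löffler, A. Popov, M. Roeloffzen, and F. Staals. Segment visibility counting queries in polygons. arXiv:2201.03490, 2022.
7. K. Buchin, T. Ophelders, and B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. In *Proc. 30th SODA*, 2019.
8. B. Chazelle, H. Edelsbrunner, L. J. Guibas, R. Pollack, R. Seidel, M. Sharir, and J. Snoeyink. Counting and cutting cycles of lines and rods in space. *Comput. Geom.*, 1:305–323, 1992.
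9. B. Chazelle, H. Edelsbrunner, L. J. Guibas, and M. Sharir. A singly exponential stratification scheme for real semi-algebraic varieties and its applications. *Theoret. Comput. Sci.*, 84:77–105, 1991.
10. B. Chazelle and L. J. Guibas. Visibility and intersection problems in plane geometry. *Discrete Comput. Geom.*, 4:551–581, 1989.
11. B. Chazelle and M. Sharir. An algorithm for generalized point location and its applications. *J. Symbolic Comput.*, 10:281–309, 1990.
12. S. Dutta, A. Polak, and J. Schmidt. Fine-grained complexity of finding collinear points and arithmetic progressions. arXiv:2612.35694, 2026.
13. N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
14. A. Gajentaan and M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. *Comput. Geom.*, 5:165–185, 1995.
15. Y. Ke and J. O'Rourke. Lower bounds on moving a ladder in two and three dimensions. *Discrete Comput. Geom.*, 3:197–217, 1988.
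16. V. Koltun. Almost tight upper bounds for vertical decompositions in four dimensions. *J. ACM*, 51:699–730, 2004.
17. D. Leven and M. Sharir. An efficient and simple motion planning algorithm for a ladder moving in two-dimensional space amidst polygonal barriers. *J. Algorithms*, 8:192–215, 1987.
18. J. Matoušek. Approximations and optimal geometric divide-and-conquer. *J. Comput. System Sci.*, 50:203–208, 1995.
19. H. J. Ryser. Combinatorial properties of matrices of zeros and ones. *Canad. J. Math.*, 9:371–377, 1957.
20. J. T. Schwartz and M. Sharir. On the "piano movers'" problem I. *Comm. Pure Appl. Math.*, 36:345–398, 1983.
21. S. Sifrony and M. Sharir. A new efficient motion-planning algorithm for a rod in two-dimensional polygonal space. *Algorithmica*, 2:367–402, 1987.
22. G. Vegter. The visibility diagram: A data structure for visibility problems and motion planning. In *Proc. 2nd SWAT*, LNCS 447, pages 97–110, 1990.
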